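\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage[small]{caption}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\DA}{\mathsf{DA}}

\title{\bf A Short Proof of the PROP1 Guarantee for Deficit Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online allocation of indivisible goods to $n\ge2$ agents when the input is chosen by an oblivious adversary. Cohen, Teh, and Wooldridge proved that, with probability at least $1-\delta$, their \emph{Deficit Allocation} (DA) algorithm achieves an $\Omega(1/\log\log(n/\delta))$ approximation to proportionality up to one good (PROP1). We give a short, self-contained proof of their theorem, for the same algorithm and with the same constants. Their argument maintains a joint tail bound on the algorithm's deficits at all thresholds. Ours tracks the expectation of a product of the algorithm's sampling weights, each raised to the power $5/4$. With this exponent, the probability of selecting an agent cancels against the drop in the product that her selection causes. Each round then takes a single calculation, with no separate analysis of two selection events, no two-variable concavity argument, and no integration of tails.
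\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a hospital in which cancellations free up operating-room slots at short notice. Each slot has to be handed to one surgical department at once, and its usefulness differs from one department to the next. Nobody knows which slots will open up later. Even so, every department expects to end the year with a reasonable share of the value that was on offer.

This is an instance of \emph{online fair division} \citep{aleksandrov2015,aleksandrov2020}, in which goods are revealed in sequence and no assignment can be postponed or undone. A natural target is \emph{proportionality up to one good} (PROP1): each of the $n$ agents should obtain a $1/n$ fraction of her total value once she is credited with one good that she did not receive \citep{conitzer2017}. An adversary who sees the assignments as they are made can rule out every approximation factor that does not depend on the number of goods \citep{neoh2026}. An \emph{oblivious} adversary commits to the input beforehand and is weaker. Against it, choosing recipients uniformly at random gives a factor of $\Theta(1/\log(n/\delta))$ with probability $1-\delta$ \citep{choo2026}.

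\citet{cohen2026} raised this factor to $\Omega(1/\log\log(n/\delta))$. Their algorithm, \emph{Deficit Allocation} ($\DA$), records how far each agent has fallen behind and samples recipients with weights that grow doubly exponentially in these deficits. The algorithm takes only a few lines to state. Most of its analysis goes into a joint tail bound for the deficits, although the theorem uses this bound only to control one expectation per deficit. We therefore ask:
\begin{quote}
\emph{Can the guarantee of Deficit Allocation be proved directly from expectations of its weights?}
\end{quote}

\subsection{Our Results}
\label{subsec:results}

We show that it can, with no change to the algorithm and no loss in the guarantee. The proof relies only on convexity, the arithmetic--geometric mean (AM--GM) inequality, and Markov's inequality. Table~\ref{tab:comparison} compares it with the original proof, which is the only earlier one that we know of.

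\paragraph{Approximate PROP1 (Section~\ref{sec:main}).}
We prove the main theorem of \citet[Theorem~3.1]{cohen2026} in full (Theorem~\ref{thm:main}). This includes every $\delta\in(0,1)$, the explicit constants, and the improved factor when few agents value each good. We also recover the additive utility bound from which they derive it.

\paragraph{A product moment bound (Appendix~\ref{app:moments}).}
The new ingredient is that a product of weights, with exponents at most $5/4$, has expectation no larger than if every weight were equal to $2$ (Lemma~\ref{lem:moments}). This takes the place of the joint deficit lemma of \citet[Lemma~B.1]{cohen2026}. Their lemma gives sharper tails, and its adjustable parameters also cover a refined algorithm that we do not treat. However, the steps listed in Table~\ref{tab:comparison} remain in their proof when it is specialized to $\DA$.

\begin{table}[t]
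\caption{The two analyses of the deficits of $\DA$. Both lead to Theorem~\ref{thm:main}.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & \citet{cohen2026} & This paper \\
\midrule
Induction hypothesis & Joint tails at all thresholds & Products of powers of the weights \\
Selection inside or outside a set & Two separate estimates, then recombined & One calculation \\
Random competing weights & Hessian and Jensen's inequality in two variables & A linear bound in one variable \\
Tail integrations & Three & None \\
Numerical input & Three conditions on the parameters & $(3/4)^6<1/5$ and $\ln2>2/3$ \\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}
\label{subsec:related}

We discuss the work nearest to our result and to its proof; \citet{aleksandrov2020} survey the wider area.

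\paragraph{Randomized online fair division.}
The algorithm and the theorem are due to \citet{cohen2026}. We keep their description of $\DA$ as a selection process on agent--scale pairs. We also keep their passage from deficits to utilities, namely summing the updates and averaging over scales by convexity. Our one change to that passage is a tighter estimate for the top scale, which lets us work with a lower moment than theirs.

\paragraph{Other PROP1 guarantees.}
The Ordered Scale Quota algorithm of \citet{chen2026} gains a factor of $\Omega(\log n)$ over uniformly random allocation and is proportional in expectation. For large $n$ and inverse-polynomial $\delta$, it achieves a constant factor, which exceeds the worst-case factor in Theorem~\ref{thm:main}. Their result does not imply that theorem, since it gives neither the doubly logarithmic dependence on $1/\delta$ nor the gain when few agents value each good. \citet{du2026} obtain a deterministic guarantee that deteriorates with the number of goods.

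\paragraph{Online correlated selection.}
Inducting over all sets of elements at once, and controlling an outside weight by adding its element to the set, goes back to \citet[Theorem~9]{gao2021}. \citet{cohen2026} adapt this scheme to deficits, and their induction also applies AM--GM to the total sampling weight. We use both ideas, with a different invariant. The recent rounding framework of \citet{huang2026} correlates selections through exponential clocks and concerns different sampling rules.

\paragraph{Potential functions.}
Doubly logarithmic bounds are familiar from balanced allocations \citep{azar1999} and cup games \citep{bender2019}, and exponential potentials are a standard tool for the former \citep{peres2015}. Our exponent is chosen so that a selection divides the potential by at least the selected weight. This is an inequality version of the relation behind the product-form invariant measures of zero-range processes \citep{spitzer1970}. None of these results is needed in our proofs.

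\section{Preliminaries}
\label{sec:preliminaries}

Write $[n]=\{1,\dots,n\}$, $y^+=\max\{0,y\}$, and $\log\log x=\max\{1,\ln\ln x\}$. There are $n\ge2$ agents, and agent $i$ has a nonnegative additive valuation $v_i$. The input is a finite sequence of goods $g_1,\dots,g_m$, fixed before any random choice is made. The algorithm learns the values of $g_t$ at time $t$ and must then give it permanently to one agent. It starts out knowing only $n$.

Let $N_t=\{i:v_i(g_t)>0\}$ and $\kappa=\max_t|N_t|$. We take $\kappa\ge1$, as there is nothing to prove when all values are zero. For agent $i$, let $V_i=\sum_tv_i(g_t)$ and $\nu_i=\max_tv_i(g_t)$.

\paragraph{Approximate PROP1.}
Given an allocation $A=(A_1,\dots,A_n)$, let $b_i$ be the largest value to $i$ of a good not in $A_i$, or zero if there is no such good. We call $A$ \emph{$\alpha$-PROP1} if $v_i(A_i)+b_i\ge\alpha V_i/n$ for all $i$. Whether or not $i$ receives her favorite good, we have $\nu_i\le v_i(A_i)+b_i$.

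\paragraph{Fractional shares and scales.}
Set $x_{it}=1/|N_t|$ for $i\in N_t$ and $x_{it}=0$ for $i\notin N_t$. The \emph{fractional benchmark} of agent $i$ is $\mu_i=\sum_tx_{it}v_i(g_t)$, and it satisfies $\mu_i\ge V_i/\kappa$. A good has \emph{scale} $d\in\mathbb Z$ for agent $i$ if its value to her lies in $[2^d,2^{d+1})$.

\section{Approximate PROP1 via Product Moments}
\label{sec:main}

We first recall $\DA$ (Algorithm~\ref{alg:da}). It keeps a \emph{deficit} $D_{i,d}\ge0$ for each agent $i$ and scale $d$. The deficit rises with her fractional share of the goods at that scale and falls when she receives one of them. A deficit of $y$ carries the \emph{weight}
\[
 w(y)=\exp\bigl(H(y)/3\bigr),\qquad\text{where } H(y)=(4/3)^y-1 .
\]
The function $w$ is increasing and convex, with $w(0)=1$.

\begin{algorithm}[htb]
\caption{Deficit Allocation ($\DA$) of \citet{cohen2026}}
\label{alg:da}
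\begin{algorithmic}[1]
\State Every deficit $D_{i,d}$ starts at $0$.
\For{$t=1,2,\dots$}
  \If{$N_t=\varnothing$} give $g_t$ to any agent.
  \Else
    \State For $i\in N_t$, let $d_i$ be the scale of $g_t$ for $i$.
    \State Give $g_t$ to a random $j\in N_t$, drawn with probability proportional to $x_{jt}\,w(D_{j,d_j})$.
    \State For $i\in N_t$, replace $D_{i,d_i}$ by $(D_{i,d_i}+x_{it}-6\cdot\one\{i=j\})^+$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\citealp{cohen2026}]
\label{thm:main}
Fix any input and any $\delta\in(0,1)$, and let
\[
 B_{n,\delta}=\frac{\ln(1+2\ln(2n/\delta))}{\ln(4/3)},\qquad
 \alpha=\min\left\{1,\frac{n}{\kappa(12+4B_{n,\delta})}\right\}.
\]
The allocation produced by $\DA$ is $\alpha$-PROP1 with probability at least $1-\delta$. Here $\alpha=\Omega(\min\{1,n/(\kappa\log\log(n/\delta))\})$, and hence $\alpha=\Omega(1/\log\log(n/\delta))$.
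\end{theorem}

All that the theorem needs from the random process is that each weight has expectation at most $2$. Since $w$ is doubly exponential, Markov's inequality then yields a doubly logarithmic bound. To obtain a statement that can be proved by induction, we show more generally that, at all times,
\begin{equation}
 \E\Bigl[\prod_{(i,d)}\bigl(w(D_{i,d})/2\bigr)^{a_{i,d}}\Bigr]\le1
 \qquad\text{for all exponents }a_{i,d}\in[0,5/4].
 \label{eq:invariant}
\end{equation}
We outline the argument here and give it in full in Appendix~\ref{app:proofs}.

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
By convexity in the exponents, it suffices to consider the product of $w(D_{i,d})^{5/4}$ over a set $S$ of pairs. Selecting a pair in $S$ divides this product by at least the pair's weight, and the pair is selected with probability proportional to that same weight. The two factors cancel. What remains is a division by the total weight, and AM--GM shows that this lowers every exponent by more than the new fractional share raises it. The weights outside $S$ contribute a factor with a linear upper bound, so they need only the exponent $1$. Thus the next product is bounded in expectation by products already covered by \eqref{eq:invariant}.

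For the utilities, summing the updates gives $\mu_i\le12v_i(A_i)+3\nu_iZ_i$, where $Z_i$ is an average of zero and the final deficits of agent $i$. Convexity gives $\E[w(Z_i)]\le2$, and Markov's inequality completes the proof.
\end{proof}

The exponent $5/4$ balances two requirements. It is large enough for a selection to remove a full power of the weight, and small enough for AM--GM to outweigh the growth of the deficits.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have derived the PROP1 guarantee of Deficit Allocation, with its original constants, from one inequality for products of its weights. The inequality holds for any fractional shares that are fixed in advance, so it is not tied to dividing each good equally. Our calculation does use the fact that a selection lowers a deficit by much more than one. It would be interesting to find an equally short analysis of the refined algorithm of \citet[Theorem~4.1]{cohen2026}, in which this decrease is arbitrarily close to one.

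\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs in Section~\ref{sec:main}}
\label{app:proofs}

\subsection{Product Moment Lemma}
\label{app:moments}

Fix the input and ignore goods that nobody values. Let $\calE$ be the finite set of agent--scale pairs that occur. In round $t$, put $x_e^t=x_{it}$ if $e=(i,d)$ and $g_t$ has scale $d$ for $i$, and $x_e^t=0$ otherwise. Each $x^t$ is a probability vector on $\calE$, and it is deterministic because the adversary is oblivious. Starting from $D^0=0$, the algorithm draws $J_t=e$ with probability proportional to $x_e^t\,w(D_e^{t-1})$ and sets
\[
 D_e^t=\bigl(D_e^{t-1}+x_e^t-6\cdot\one\{J_t=e\}\bigr)^+\qquad\text{for all }e\in\calE.
\]
We use two properties of the weight function. For $y\ge0$ and $x\in[0,1]$,
\begin{align}
 w(y+x)&\le\exp(x/9)\,w(y)^{1+x/3},\label{eq:up}\\
 w\bigl((y-6)^+\bigr)&\le w(y)^{1/5}.\label{eq:down}
\end{align}
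The first holds because $H(y+x)-H(y)=(H(y)+1)((4/3)^x-1)\le(H(y)+1)x/3$, by convexity of $(4/3)^x$. The second holds because $H((y-6)^+)\le(3/4)^6H(y)\le H(y)/5$.

\begin{lemma}
\label{lem:moments}
For every $t\ge0$ and every $a\in[0,5/4]^{\calE}$,
\[
 \E\Bigl[\prod_{e\in\calE}\bigl(w(D_e^t)/2\bigr)^{a_e}\Bigr]\le1 .
\]
In particular, $\E[w(D_e^t)]\le2$ for every $e\in\calE$.
\end{lemma}

\begin{proof}
We use induction on $t$. At $t=0$ all weights equal $1$, so let $t\ge1$. The left-hand side is an average of exponentials of linear functions of $a$. It is therefore convex in $a$ and attains its maximum at a vertex of the cube. So it suffices to fix $S\subseteq\calE$ and show that
\[
 F=\prod_{e\in S}w(D_e^t)^{5/4}\qquad\text{satisfies}\qquad\E[F]\le2^{5|S|/4}.
\]
Write $x_e=x_e^t$, $D_e=D_e^{t-1}$, and $w_e=w(D_e)$. Let $q=\sum_{e\in S}x_e$ and $p=1-q$. Let $u=\sum_{j\notin S}(x_j/p)\,w_j\ge1$ be the average weight outside $S$, with $u=1$ if $p=0$.

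\paragraph{One round.}
Let $G=\prod_{e\in S}w(D_e+x_e)^{5/4}$. If $J_t\notin S$, then $F=G$. If $J_t=e\in S$, then \eqref{eq:down} gives $F\le G/w(D_e+x_e)\le G/w_e$. Averaging over $J_t$, we get
\[
 \E[F\mid D^{t-1}]\le G\cdot\frac{pu+q}{pu+\sum_{e\in S}x_ew_e}.
\]
By \eqref{eq:up}, we have $G\le\exp(5q/36)\prod_{e\in S}w_e^{5/4+5x_e/12}$. By weighted AM--GM, the denominator is at least $u^p\prod_{e\in S}w_e^{x_e}$. Hence
\begin{equation}
 \E[F\mid D^{t-1}]\le\exp(5q/36)\,P\,h(u),
 \quad\text{where } P=\prod_{e\in S}w_e^{5/4-7x_e/12}
 \text{ and } h(u)=\frac{pu+q}{u^p}.
 \label{eq:round}
\end{equation}
Now $h(1)=1$. For $u\ge1$, AM--GM gives $u^{-p}\le1-p(1-1/u)$, and so
\[
 h'(u)=q\,u^{-p}\cdot p(1-1/u)\le q\,u^{-p}(1-u^{-p})\le q/4 .
\]
Therefore $h(u)\le(1-q/4)+(q/4)u$.

\paragraph{Taking expectations.}
The exponents in $P$ are deterministic, lie in $[0,5/4]$, and sum to $s=5|S|/4-7q/12$. The induction hypothesis thus gives $\E[P]\le2^s$, as well as $\E[Pw_j]\le2^{s+1}$ for each $j\notin S$. It follows that $\E[Pu]\le2^{s+1}$. Substituting into \eqref{eq:round} and using $1+q/4\le\exp(q/4)$, we obtain
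\[
 \E[F]\le\exp(5q/36)\,(1+q/4)\,2^s
 \le2^{5|S|/4}\exp\Bigl(\frac{7q}{12}\Bigl(\frac23-\ln2\Bigr)\Bigr)
 \le2^{5|S|/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
Write $B=B_{n,\delta}$ and $L=\ln(2n/\delta)$, and let $A$ be the final allocation. We claim that each agent $i$ satisfies
\begin{equation}
 \mu_i\le12v_i(A_i)+4B\nu_i
 \label{eq:utility}
\end{equation}
except with probability at most $\delta/n$. This is trivial if $\nu_i=0$, so fix an agent with $\nu_i>0$. Below, $d$ ranges over the scales that occur for her, and $D_{i,d}$ is the deficit after the last good.

\paragraph{From deficits to utility.}
A good of scale $d$ is worth at least $2^d$ and at most $c_d=\min\{2^{d+1},\nu_i\}$ to her. The top scale has $c_d\le\nu_i$, and the lower scales contribute a geometric sum of at most $2\nu_i$. Thus $\sum_dc_d\le3\nu_i$.

Suppose that she receives $k_d$ goods of scale $d$. Taking positive parts never lowers a deficit, so her fractional shares at that scale add up to at most $6k_d+D_{i,d}$. Since $\sum_dc_dk_d\le2v_i(A_i)$, we get
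\begin{equation}
 \mu_i\le\sum_dc_d(6k_d+D_{i,d})\le12v_i(A_i)+3\nu_iZ_i,
 \qquad\text{where } Z_i=\sum_d\frac{c_d}{3\nu_i}\,D_{i,d}.
 \label{eq:accounting}
\end{equation}

\paragraph{The probability bound.}
The variable $Z_i$ is a fixed convex combination of her deficits and $0$. Convexity of $w$ and Lemma~\ref{lem:moments} therefore give $\E[w(Z_i)]\le2$. As $L>\ln4>4/3$, we have $(4/3)^B=1+2L>(3/2)^3$, and hence
\[
 H(4B/3)=(1+2L)^{4/3}-1\ge\tfrac32(1+2L)-1\ge3L .
\]
So $w(4B/3)\ge2n/\delta$, and Markov's inequality yields $\Prb[Z_i>4B/3]\le\delta/n$. Together with \eqref{eq:accounting}, this proves the claim.

\paragraph{The PROP1 factor.}
By a union bound, \eqref{eq:utility} holds for all agents with probability at least $1-\delta$. On this event, $\nu_i\le v_i(A_i)+b_i$ gives
\[
 V_i/\kappa\le\mu_i\le(12+4B)\bigl(v_i(A_i)+b_i\bigr)\qquad\text{for every }i,
\]
so $A$ is $\alpha$-PROP1. Finally, $n/\delta>2$ implies $1+2L\le6\ln(n/\delta)$, whence $12+4B=O(\log\log(n/\delta))$. The two asymptotic bounds on $\alpha$ follow, the second because $\kappa\le n$.
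\end{proof}

\end{document}
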